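\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{enumitem,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\cay}{\operatorname{Cay}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Zl}{\mathbb{Z}}
\newcommand{\Ql}{\mathbb{Q}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cl}{\mathbb{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wG}{\widehat{\Gamma}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tB}{\widetilde{B}}

\title{\textbf{Periodic Grover walks: a complete classification for abelian Cayley graphs and a structure theorem for vertex-transitive graphs}}
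\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

\begin{center}\textbf{Abstract}\end{center}
\noindent
We determine all connected Cayley graphs over finite abelian groups whose Grover walk is periodic. Up to blowing up vertices, the connection set is a coset, a disjoint union of two cosets of equal size, or one of finitely many explicit sets of size $4$, $6$ or $8$. The proof attaches a finite root system to the walk. In particular, the connected periodic circulant graphs are the graphs $K_{d,d}$ and the blow-ups of cycles. We then prove that every periodic vertex-transitive graph of valency $d$ is either a blow-up of a graph of bounded valency or an edge-disjoint union of copies of $K_{d/2,d/2}$. From this we deduce that the description by cosets holds for normal Cayley graphs over all finite groups, apart from finitely many exceptions and their blow-ups. Perfect state transfer on a vertex-transitive graph forces periodicity, and our results describe the much larger class that surrounds the recent classification of perfect state transfer by Bhakta and Bhattacharjya.

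\section{Introduction}
The Grover walk is a discrete-time quantum walk that depends only on a graph, so each of its dynamical properties singles out a class of graphs. Two such properties have been studied intensively in algebraic graph theory: perfect state transfer and periodicity. On a vertex-transitive graph the first implies the second~\cite{unitary}. Perfect state transfer on abelian Cayley graphs was recently classified in~\cite{source}. Periodicity, to our knowledge, has not been classified even for circulant graphs. In this paper we classify it for all abelian Cayley graphs (Theorem~\ref{main1}), and we obtain structure theorems for vertex-transitive graphs and normal Cayley graphs (Theorems~\ref{main2} and~\ref{main3}). We begin with the definitions, and then discuss earlier work and state the results.

\subsection{Grover walks and periodicity}
All graphs are finite and simple and have no isolated vertices. An \emph{arc} of a graph $G$ is an ordered pair $a=(u,v)$ of adjacent vertices; we put $t(a)=v$ and $a^{-1}=(v,u)$. Let $N$ be the vertex-by-arc matrix with $N_{u,a}=\delta_{u,t(a)}/\sqrt{\deg u}$, and let $R$ be the permutation matrix of $a\mapsto a^{-1}$. The \emph{Grover walk} on $G$ is the evolution under the unitary matrix
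\[U=R(2N^*N-I).\]

\begin{defi}
The graph $G$ is \emph{periodic} if $U^\tau=I$ for some positive integer $\tau$. The least such $\tau$ is its \emph{period}.
\end{defi}

The \emph{blow-up} $G[\overline K_t]$, for $t\ge1$, is obtained by replacing each vertex by $t$ independent vertices and each edge by a copy of $K_{t,t}$. Two distinct vertices are \emph{twins} if they have the same neighbours. Every vertex-transitive graph is a blow-up of a twin-free vertex-transitive graph, and blowing up does not affect periodicity (Lemma~\ref{criterion}).

\subsection{Motivation and main results}
By a \emph{pair} $(\Gamma,S)$ we mean a nontrivial finite group $\Gamma$ with a generating set $S=S^{-1}$ that does not contain the identity. In the Cayley graph $\cay(\Gamma,S)$, the vertices $u,v\in\Gamma$ are adjacent when $u^{-1}v\in S$. We call the pair periodic if this graph is periodic. The pair and its graph are \emph{normal} if $S$ is invariant under conjugation. Two pairs are \emph{equivalent} if a group isomorphism carries one to the other. Abelian groups are written additively.

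For a normal pair, $W=\{w\in\Gamma:wS=S\}$ is a normal subgroup, and its cosets are the classes of twins. Thus $\cay(\Gamma,S)$ is a blow-up of $\cay(\Gamma/W,S/W)$. We call $(\Gamma/W,S/W)$ the \emph{reduction} of the pair, and we call the pair \emph{reduced} if $W$ is trivial.

Our starting point is the following extension of work of Zhan~\cite{zhan} and of Kubota and Yoshino~\cite{ky}.

\begin{theorem}[{Bhakta and Bhattacharjya~\cite[Theorems~1.2--1.4]{source}}]
A Cayley graph with perfect state transfer in the Grover walk has valency $1$, $2$ or $4$. The connected abelian Cayley graphs with perfect state transfer are $K_2$, the even cycles, and the graphs $C_m[\overline K_2]$ with $m\geq3$ and $4\nmid m$.
\end{theorem}

Periodic graphs have no such bound on the valency. Zhan~\cite[Section~7]{zhan} asked which regular graphs have periodic vertices; for vertex-transitive graphs this is the same as asking which are periodic. The answer is known for strongly regular graphs~\cite{hkss17}, for Hamming and Johnson graphs~\cite{yoshie}, and for several families of unitary and quadratic unitary Cayley graphs~\cite{unitary,quadratic,rings}. There are also results for prescribed periods~\cite{ksy,kubota6,odd} and for graphs with few eigenvalues~\cite{kubota5}. Our first main result settles the question for all abelian Cayley graphs.

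\begin{theorem}\label{main1}
Let $(\Gamma,S)$ be a pair with $\Gamma$ abelian. Then $\cay(\Gamma,S)$ is periodic if and only if the reduction of $(\Gamma,S)$ is equivalent to one of the following.
\begin{enumerate}
\item $(\Zl_2,\{1\})$;
\item $(\Zl_n,\{\pm1\})$, where $n\ge3$;
\item a pair whose connection set is a disjoint union $(a+H)\cup(b+H')$, where $H$ and $H'$ are subgroups of the same order, $2a\in H$ and $2b\in H'$;
\item $\bigl(\Zl_8\times\Zl_4,\{\pm(1,0),\pm(1,1)\}\bigr)$;
\item $\bigl(\Zl_3^3,\{\pm\ee_1,\pm\ee_2,\pm\ee_3\}\bigr)$ or $\bigl(\Zl_3^3\times\Zl_2,\{(\pm\ee_i,1):1\le i\le3\}\bigr)$;
\item a pair whose connection set has eight elements $\pm a_1,\dots,\pm a_j,b_1,\dots,b_{8-2j}$, where $0\le j\le 4$, each $a_i$ has order $4$, each $b_l$ has order $2$, and $2\sum_i a_i+\sum_l b_l=0$.
\end{enumerate}
\end{theorem}

Case (iii) contains the Cartesian product $K_{k,k}\,\square\,K_{k,k}$ for every $k$. Case (v) consists of the Hamming graph $H(3,3)$ and its bipartite double, and case (vi) contains the folded $8$-cube.

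\begin{corollary}\label{cor}
A connected circulant graph is periodic if and only if it is some $K_{d,d}$ or a blow-up of a cycle. If a connected periodic abelian Cayley graph is not a blow-up of a cycle, then its period divides $24$.
\end{corollary}

The main idea is that the characters of $\Gamma$, restricted to $S$, lie in a finite root system of rank $|S|$. The classical root systems give cosets, while $\mathsf E_6$ and $\mathsf E_8$ give cases (v) and (vi). Root systems entered spectral graph theory through Cameron, Goethals, Seidel and Shult~\cite{cgss}, who represented vertices by roots; here the roots represent characters. For elementary abelian $2$-groups, Theorem~\ref{main1} overlaps with the work of Liu~\cite{liu} and of Kiermaier and Kurz~\cite{kk} on $\Delta$-divisible binary codes of length $4\Delta$. A related divisibility condition in abelian $2$-groups appears in~\cite[Section~3]{acp}.

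Our second main result needs no assumption on the group.

\begin{theorem}\label{main2}
There is an absolute constant $d_0$ with the following property. If $G$ is a twin-free periodic vertex-transitive graph of valency $d>d_0$, then $d$ is even and the edge set of $G$ can be partitioned into copies of $K_{d/2,d/2}$.
\end{theorem}

The proof combines a rank inequality from~\cite{source} with Sanders' non-abelian idempotent theorem~\cite{sanders}. Our third result concerns normal Cayley graphs, whose Grover walks were studied in~\cite{normal}. A \emph{normal coset} is a coset of a subgroup that is invariant under conjugation as a set. We say that $S$ is of \emph{coset type} if it is a normal coset or the disjoint union of two normal cosets of equal size.

\begin{theorem}\label{main3}
There is a finite set $\mathcal E$ of pairs such that a normal pair $(\Gamma,S)$, over any finite group, is periodic if and only if $S$ is of coset type or the reduction of $(\Gamma,S)$ is equivalent to a member of $\mathcal E$.
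\end{theorem}

We do not compute $d_0$ or determine the non-abelian members of $\mathcal E$, and Theorem~\ref{main2} gives only a necessary condition. Section~\ref{remarks} shows that the symmetry hypotheses of both theorems are needed.

\section{Preliminary results}
For a $d$-regular graph with adjacency matrix $A$, we write
\[k=\frac d2\qquad\text{and}\qquad B=\frac1kA.\]
An algebraic integer is \emph{divisible} by $k$ if its quotient by $k$ is an algebraic integer.

\subsection{A spectral characterization of periodicity}
We use two theorems of Kronecker. A nonzero algebraic integer whose conjugates all have modulus at most $1$ is a root of unity. An algebraic integer whose conjugates all lie in $[-2,2]$ is twice the cosine of a rational multiple of $\pi$. The next lemma is essentially known; see~\cite{kubota5} and~\cite[Lemma~2.7]{source}.

\begin{lemma}\label{criterion}
Let $G$ be a $d$-regular graph on $n$ vertices. Then $G$ is periodic if and only if every eigenvalue of $B$ is an algebraic integer. In particular, a blow-up of $G$ is periodic if and only if $G$ is. If $G$ is periodic, then $\rank A\le4n/d$.
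\end{lemma}
\begin{proof}
By the spectral mapping theorem~\cite[Proposition~1]{hkss14}, the eigenvalues of $U$ are the numbers $e^{\pm i\theta}$ for which $2\cos\theta$ is an eigenvalue of $B$, possibly together with $\pm1$. The matrix $B$ is rational and its eigenvalues lie in $[-2,2]$, so the first assertion follows from Kronecker's theorem. Blowing up only adds zeros to the spectrum of $B$. If $G$ is periodic, the product of the nonzero eigenvalues of $B$ is a nonzero integer. The arithmetic--geometric mean inequality then gives $\rank B\le\tr B^2=4n/d$.
\end{proof}

\subsection{Character sums and cosets}
For an irreducible character $\chi$ of $\Gamma$ and a set $T\subseteq\Gamma$, put $\chi(T)=\sum_{t\in T}\chi(t)$ and $\omega_\chi(T)=\chi(T)/\chi(1)$. If $T$ is invariant under conjugation, then $\sum_{t\in T}t$ acts as the scalar $\omega_\chi(T)$ in the representation affording $\chi$. Hence a normal pair is periodic if and only if every $\omega_\chi(S)$ is divisible by $k$.

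\begin{lemma}\label{coset}
For a nonempty conjugation-invariant set $T\subseteq\Gamma$, the following are equivalent.
\begin{enumerate}
\item $T$ is a coset.
\item Every $\omega_\chi(T)$ is divisible by $|T|$.
\item Every $\omega_\chi(T)$ has modulus $0$ or $|T|$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $T=tH$, then $H=T^{-1}T$ is normal and $tH$ is central in $\Gamma/H$. So $\omega_\chi(T)/|T|$ is a root of unity when $H\subseteq\ker\chi$, and is zero otherwise. Thus (i) implies (ii). All conjugates of $\omega_\chi(T)/|T|$ have modulus at most $1$, so (ii) implies (iii).

Assume (iii), and let $\nu$ be the distribution of $x^{-1}y$ for independent uniform $x,y\in T$. It acts as $0$ or $1$ in every irreducible representation, so $\nu*\nu=\nu$. Therefore $\nu$ is uniform on a subgroup $H$. Since $\nu(1)=1/|T|$, we have $|H|=|T|$. As $T\subseteq tH$ for $t\in T$, we get $T=tH$.
\end{proof}

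\begin{lemma}\label{half}
Let $(\Gamma,S)$ be a normal pair with $|S|=d$. If $S$ is of coset type, then the pair is periodic. Conversely, if the pair is periodic, and if $d$ is odd or $S$ contains a normal coset of size $k$, then $S$ is of coset type.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma~\ref{coset}. Suppose the pair is periodic. If $d$ is odd, then $\omega_\chi(S)/d=\omega_\chi(S)-\frac{d-1}2\,\omega_\chi(S)/k$ is an algebraic integer, so $S$ is a coset. If $C\subseteq S$ is a normal coset of size $k$, then every $\omega_\chi(S\setminus C)$ is divisible by $k$, so $S\setminus C$ is a normal coset.
\end{proof}

\section{The root system of a periodic Cayley graph}
In this section, $(\Gamma,S)$ is a periodic pair with $|S|=d$, and $\wG$ is the group of linear characters of $\Gamma$, with identity $\one$.

By a \emph{root system} we mean a finite spanning set of vectors of squared length $2$ in a Euclidean space that is invariant under the reflections in its members. We use the classification of finite reflection groups~\cite[Chapter~2]{humphreys}. A root system is an orthogonal union of irreducible ones, and these have type $\mathsf A_r$, $\mathsf B_r$, $\mathsf D_r$, $\mathsf E_6$, $\mathsf E_7$, $\mathsf E_8$, $\mathsf F_4$, $\mathsf H_3$, $\mathsf H_4$ or $\mathsf I_2(m)$. The isometry group of a root system is generated by its reflections and the symmetries of its Coxeter graph.

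\subsection{Construction}
Give $\Cl^S$ the inner product $\langle x,y\rangle=\frac1k\sum_{s\in S}x(s)\overline{y(s)}$. For $\chi\in\wG$, let $v_\chi$ be the restriction of $\chi$ to $S$, and put $\phi(\chi)=\chi(S)/k$. This number is an eigenvalue of $B$, hence a real algebraic integer, and
\begin{equation}\label{gram}
\langle v_\chi,v_\psi\rangle=\phi(\chi\overline\psi),\qquad\langle v_\chi,v_\chi\rangle=2 .
\end{equation}
Let $V$ be the real span of the vectors $v_\chi$. Their Gram matrix is real, so $V$ is a Euclidean space whose dimension equals that of their complex span. Thus $\dim V\le d$, with equality when $\Gamma$ is abelian. The group $\wG$ acts on $V$ by pointwise multiplication, and this action is isometric.

\begin{lemma}\label{root}
There is a $\wG$-invariant root system $\Phi$ in $V$ that contains every $v_\chi$. If $\Gamma$ is abelian and the pair is reduced, then $\Phi$ is irreducible of rank $d$.
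\end{lemma}
\begin{proof}
Let $F$ be the field generated by the $|\Gamma|$-th roots of unity, and let $\mathcal O$ be the ring of real algebraic integers in $F$. Put
\[L=\sum_{\chi\in\wG}\mathcal O\,v_\chi\qquad\text{and}\qquad\Phi=\{x\in L:\langle x,x\rangle=2\}.\]
By \eqref{gram}, inner products in $L$ lie in $\mathcal O$. Hence for $x\in\Phi$ the reflection $y\mapsto y-\langle y,x\rangle x$ preserves $L$ and $\Phi$. So does $\wG$.

The coordinates of $x\in\Phi$ are algebraic integers of $F$. Every automorphism $\sigma$ of $F$ commutes with complex conjugation, so $\sum_{s}|\sigma(x(s))|^2=d$. Only finitely many algebraic integers of $F$ have all their conjugates bounded by $\sqrt d$. Therefore $\Phi$ is finite, and it is a root system.

Now let $\Gamma$ be abelian, and let $Y\le\wG$ be the stabilizer of the irreducible component containing $v_\one$. If $\chi\notin Y$, then $v_\chi$ lies in another component, so $\phi(\chi)=0$. By Fourier inversion, $S$ is invariant under translation by the annihilator $Y^\perp\le\Gamma$. If the pair is reduced, this forces $Y=\wG$. Then a single component contains all the $v_\chi$, and so it spans $V$.
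\end{proof}

\subsection{The classical types}
\begin{lemma}\label{classical}
Suppose that $\Gamma$ is abelian, the pair is reduced, and $d\ge5$. If $\Phi$ has type $\mathsf A_d$, $\mathsf B_d$ or $\mathsf D_d$, then $S$ is of coset type.
\end{lemma}
\begin{proof}
Realize $\Phi$ in the usual way in $\Rl^{d+1}$ or $\Rl^d$, so that each root has the form $\pm\ee_i\pm\ee_j$ or $\pm\sqrt2\,\ee_i$. The isometry group of $\Phi$ is $\{\pm1\}\times\operatorname{Sym}(d+1)$ in type $\mathsf A_d$. In the other two types it is the group of signed permutations, since $d\ge5$. So the action of $\wG$ comes from a representation $\rho$ by signed permutation matrices, and $\phi(\chi)=\langle\rho(\chi)v_\one,v_\one\rangle$.

Put $\alpha_i(\chi)=\langle\rho(\chi)\ee_i,\ee_i\rangle$. This function is a character on the subgroup $Y_i=\{\chi:\rho(\chi)\ee_i=\pm\ee_i\}$, and it vanishes elsewhere. Hence there is a coset $C_i$ of $Y_i^\perp$ with $\alpha_i(\chi)=\chi(C_i)/|C_i|$ for all $\chi$. After permuting the basis vectors and changing their signs, we may assume that $v_\one=\sqrt2\,\ee_1$ or $v_\one=\ee_1+\ee_2$. In the first case $\phi=2\alpha_1$, and so $S=C_1$.

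Let $v_\one=\ee_1+\ee_2$. Suppose first that no $\rho(\chi)$ sends $\ee_1$ to $\pm\ee_2$. Then $\phi=\alpha_1+\alpha_2$, and Fourier inversion gives
\[\frac{1_S}{k}=\frac{1_{C_1}}{|C_1|}+\frac{1_{C_2}}{|C_2|}.\]
The left side takes only one nonzero value. So either $C_1=C_2=S$, or $C_1$ and $C_2$ are disjoint and have size $k$.

Suppose finally that $\ee_2=\varepsilon\rho(\psi)\ee_1$ for some $\psi\in\wG$ and $\varepsilon=\pm1$. Then $\phi(\chi)=2\alpha_1(\chi)+\varepsilon\alpha_1(\chi\psi)+\varepsilon\alpha_1(\chi\overline\psi)$, and so
\[\frac{1_S}{k}=\bigl(2+2\varepsilon\operatorname{Re}\psi\bigr)\frac{1_{C_1}}{|C_1|}.\]
Thus $S$ is invariant under $Y_1^\perp\cap\ker\psi$, and this subgroup must be trivial. It follows that $\psi$ is injective on $C_1\supseteq S$. But $\operatorname{Re}\psi$ is constant on $S$, so $d\le2$, a contradiction.
\end{proof}

\section{Complete classification of abelian Cayley graphs}
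In this section we treat the valencies $4$, $6$ and $8$, and then prove Theorem~\ref{main1}. In the next three lemmas, $(\Gamma,S)$ is a periodic pair with $\Gamma$ abelian and $d\in\{4,6,8\}$, and $S$ is not of coset type. By Lemma~\ref{half}, $S$ contains no coset of size $k$.

\begin{lemma}\label{sylow}
If $d=4$ or $d=8$, then $\Gamma$ is a $2$-group. If $d=6$, then $S=z+S'$, where $2z=0$ and $S'=-S'$ lies in the Sylow $3$-subgroup.
\end{lemma}
\begin{proof}
The number $k$ is a power of a prime $p$. Let $\Gamma_p$ be the Sylow $p$-subgroup, let $g\in S$, and put $T=S\cap(g+\Gamma_p)$. For every $\chi\in\wG$,
\[|\Gamma:\Gamma_p|\,\chi(T)=\sum_{\psi\in\Gamma_p^\perp}\overline{\psi(g)}\,(\chi\psi)(S).\]
The right side is divisible by $k$, and $|\Gamma:\Gamma_p|$ is coprime to $k$. So $\chi(T)$ is divisible by $k$. In particular, $|T|$ is $k$ or $2k$. If $|T|=k$, then $T$ is a coset by Lemma~\ref{coset}, which is excluded. Hence $S\subseteq g+\Gamma_p$. Since $S=-S$, we have $2g\in\Gamma_p$, and both assertions follow.
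\end{proof}

\begin{lemma}\label{four}
If $d=4$, then the pair is equivalent to the one in Theorem~\ref{main1}\textup{(iv)}.
\end{lemma}
\begin{proof}
The number of involutions in $S$ is even, and any two involutions form a coset. So $S=\{\pm a,\pm b\}$. Put $u=a+b$ and $w=a-b$. None of $\{a,-b\}$, $\{a,b\}$ and $\{a,-a\}$ is a coset, so $2u$, $2w$ and $4a$ are nonzero. For every $\chi\in\wG$,
\begin{equation}\label{factor}
\chi(S)=\overline{\chi(a)}\,\bigl(1+\chi(u)\bigr)\bigl(1+\chi(w)\bigr).
\end{equation}
Let $\nu$ be a $2$-adic valuation on the algebraic numbers with $\nu(2)=1$. If $\xi$ is a root of unity of order $2^e\ge4$, then $\nu(1+\xi)=2^{1-e}$.

Suppose $4u\ne0$. A group is not the union of two proper subgroups, so some $\chi$ satisfies $\chi(4u)\ne1$ and $\chi(2w)\ne1$. By Lemma~\ref{sylow} and \eqref{factor}, $\nu(\chi(S))\le\frac14+\frac12<1$. This contradicts periodicity. Hence $u$ has order $4$, and by symmetry so does $w$.

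Now $4a=2u+2w$ is an involution different from $2w$. So $a$ has order $8$ and $\Gamma=\langle a\rangle\oplus\langle w\rangle$. The isomorphism with $a\mapsto(1,0)$ and $-w\mapsto(0,1)$ sends $b$ to $(1,1)$.
\end{proof}

For the pairs of valency $8$ we need a congruence. Let $\Gamma$ be abelian of exponent dividing $4$, and let $S$ consist of eight elements $\pm a_1,\dots,\pm a_j,b_1,\dots,b_{8-2j}$ of orders $4$ and $2$, as in (vi). Then $\chi(a_i)+\chi(-a_i)\equiv1+\chi(2a_i)\pmod4$. So $\chi(S)$ is congruent modulo $4$ to a sum of eight signs whose product is $\chi(2\sum a_i+\sum b_l)$. A sum of eight signs is divisible by $4$ exactly when their product is $1$. Therefore
\begin{equation}\label{parity}
(\Gamma,S)\text{ is periodic}\iff 2\sum_i a_i+\sum_l b_l=0 .
\end{equation}

\begin{lemma}\label{sixeight}
Suppose that every $\chi(S)$ is an integer. If $d=6$, then the pair is as in Theorem~\ref{main1}\textup{(v)}. If $d=8$, then it is as in Theorem~\ref{main1}\textup{(vi)}.
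\end{lemma}
\begin{proof}
For $m$ coprime to $|\Gamma|$, the number $\chi(mS)$ is a conjugate of $\chi(S)$, and hence equal to it. So $mS=S$.

Let $d=8$, so that $\Gamma$ is a $2$-group. If $s\in S$ has order $2^e\ge8$, then $S$ contains the elements $(1+2^{e-2}i)s$ for $0\le i\le3$. These form a coset of size $4$, which is excluded. So the exponent of $\Gamma$ divides $4$, and \eqref{parity} gives (vi).

Let $d=6$, and write $S=z+S'$ as in Lemma~\ref{sylow}. If $s\in S'$ has order $3^e\ge9$, then $S$ contains the elements $(1+2\cdot3^{e-1}i)(z+s)$ for $0\le i\le2$. These form a coset of size $3$, which is excluded. As $|S'|$ is even, we have $0\notin S'$. So $S'=\{\pm a,\pm b,\pm c\}$ with $a,b,c$ of order $3$. If they are linearly dependent, then $S'$ is the complement of a subgroup of order $3$ in $\Zl_3^2$, and again $S$ contains a coset of size $3$. So they are independent. The cases $z=0$ and $z\ne0$ give the two pairs in (v).
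\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main1}}]
By Lemma~\ref{criterion}, we may assume that the pair is reduced. Suppose that it is periodic.

Assume first that $S$ is of coset type. If $S$ is a coset, then it is a single element because the pair is reduced, and we have (i). Otherwise $S$ is a disjoint union $C_1\cup C_2$ of cosets of equal size. If $-C_1$ meets $C_1$, then $-C_1=C_1$ and hence $-C_2=C_2$, which gives (iii). If not, then $C_2=-C_1$, so $C_1$ and $C_2$ are cosets of the same subgroup. That subgroup is trivial, and we have (ii).

Assume now that $S$ is not of coset type. Then $d$ is even by Lemma~\ref{half}, and $d\ne2$. If $d=4$, then Lemma~\ref{four} gives (iv). If $d\ge6$, then by Lemmas~\ref{root} and~\ref{classical}, $\Phi$ is irreducible of even rank $d$ and is not of classical type. So it has type $\mathsf E_6$ or $\mathsf E_8$. All inner products in these systems are integers, so every $\chi(S)$ is an integer by \eqref{gram}. Lemma~\ref{sixeight} gives (v) or (vi).

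Conversely, the sets in (i)--(iii) are of coset type, so these pairs are periodic by Lemma~\ref{half}. In (iv), the elements $u$ and $w$ of \eqref{factor} have order $4$. Hence $|\chi(S)|\in\{0,2,2\sqrt2,4\}$, and the real number $\chi(S)$ is divisible by $2$. In (v), $\pm\chi(S)$ is a sum of three numbers from $\{2,-1\}$, so it is divisible by $3$. Case (vi) follows from \eqref{parity}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor}}]
The reduction of a cyclic pair is cyclic. In a reduced cyclic pair of type (iii) we would have $H=H'=0$, and then $a$ and $b$ would be distinct involutions, which is impossible. Cases (iv)--(vi) do not occur in cyclic groups either. This proves the first assertion.

In cases (i), (iii), (v) and (vi) the eigenvalues of $B$ are integers, and in (iv) they lie in $\{0,\pm1,\pm\sqrt2,\pm2\}$. The same holds for blow-ups. By the spectral mapping theorem, $U^{12}=I$ in the former cases and $U^{24}=I$ in the latter.
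\end{proof}

Table~\ref{tab} summarizes the classification.

\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}clcc@{}}
\toprule
Case & Example & Valency & Period divides\\
\midrule
(i) & $K_2$ & $1$ & $2$\\
(ii) & $C_n$ & $2$ & $n$\\
(iii) & $K_{k,k}\,\square\,K_{k,k}$ & $2k$ & $12$\\
(iv) & a toroidal grid on $32$ vertices & $4$ & $24$\\
(v) & $H(3,3)$ & $6$ & $12$\\
(vi) & the folded $8$-cube & $8$ & $12$\\
\bottomrule
\end{tabular}
\caption{The periodic abelian Cayley graphs, up to blow-ups.}\label{tab}
\end{table}

\section{Vertex-transitive graphs of large valency}
In this section we prove Theorem~\ref{main2}. For a function $f$ on a finite group, let $A_f$ be the matrix with entries $f(u^{-1}v)$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm.

\begin{theorem}[{Sanders~\cite[Theorem~1.2]{sanders}}]\label{idem}
For every $c>0$ there is an integer $L$ with the following property. If $\Gamma$ is a finite group, $f:\Gamma\to\Zl$, and the singular values of $A_f$ have sum at most $c|\Gamma|$, then $f=\sum_{l=1}^L\sigma_l1_{x_lQ_l}$ for some subgroups $Q_l$, elements $x_l$, and $\sigma_l\in\{-1,0,1\}$.
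\end{theorem}

Suppose that Theorem~\ref{main2} is false, and fix a sequence of counterexamples $G$ whose valencies tend to infinity. We suppress the index. Asymptotic notation refers to this sequence, and we pass to subsequences freely.

For each $G$, let $\Gamma$ be its automorphism group, fix a vertex $x_0$ with stabilizer $\Gamma_0$, and put $S=\{g\in\Gamma:gx_0\text{ is adjacent to }x_0\}$. Let $X$ be the graph on $\Gamma$ with adjacency matrix $A_{1_S}$. It is a blow-up of $G$, so it is periodic, and its classes of twins are the left cosets of $\Gamma_0$. In this section $n=|\Gamma|$, $d=|S|=2k$, and $A$ and $B$ refer to $X$. The valency of $G$ is $d/|\Gamma_0|$, which tends to infinity.

\subsection{Decomposition of the connection set}
\begin{lemma}\label{decomp}
Along a subsequence, there are a fixed integer $r\ge2$, subgroups $H_1,\dots,H_r$, and pairwise disjoint sets $S_{ij}$ $(1\le i,j\le r)$ with union $S$, such that
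\begin{enumerate}
\item $|H_i|\asymp d$, and $|H_i\cap H_j|=o(d)$ for $i\ne j$;
\item $H_iS_{ij}H_j=S_{ij}$ and $S_{ij}^{-1}=S_{ji}$;
\item for each $i$, some $S_{ij}$ is nonempty.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{criterion} and the Cauchy--Schwarz inequality, the singular values of $A$ have sum at most $\sqrt{(4n/d)\,nd}=2n$. So Theorem~\ref{idem} gives $1_S=\sum_{l=1}^L\sigma_l1_{x_lQ_l}$ with $L$ fixed.

Consider the subgroups $Q_l$ and $x_lQ_lx_l^{-1}$. We may assume that all ratios between the orders of these subgroups and of their intersections converge in $[0,\infty]$. Call two of them \emph{commensurable} if their intersection has bounded index in both. This is an equivalence relation. Let $H_i$ be the intersection of the members of the $i$-th class; it has bounded index in each member. If $i\ne j$ and $|H_i|\asymp|H_j|$, then $|H_i\cap H_j|=o(|H_i|)$.

Let $f_{ij}$ be the sum of the terms $\sigma_l1_{x_lQ_l}$ with $x_lQ_lx_l^{-1}$ in class $i$ and $Q_l$ in class $j$. We may assume that each $f_{ij}$ is zero either always or never, and we discard those that are zero. Each remaining $f_{ij}$ is bounded, integer-valued, left $H_i$-invariant and right $H_j$-invariant. Its support is a union of boundedly many cosets $H_ix$, and also of boundedly many cosets $xH_j$. Call $|H_j|$ the \emph{size} of $f_{ij}$. If two different functions $f_{ij}$ both have size $\asymp h$, then their supports share only $o(h)$ points.

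Applying this to the functions of largest size shows that the largest size is $\asymp d$. Let $h$ be the smallest size, and let $f$ be the sum of those $f_{ij}$ whose size is $\asymp h$. Then $\|A_f\|_F^2\asymp nh$ and $\|A_f\|=O(h)$, so the rank of $A_f$ is at least a constant multiple of $n/h$. Every other $A_{f_{ij}}$ has rank at most $n/|H_j|=o(n/h)$. Since $\rank A\le4n/d$, we conclude that $h\asymp d$. So all sizes are $\asymp d$.

Consequently, each coset $xH_j$ in the support of $f_{ij}$ contains a point lying in no other support. Hence $f_{ij}$ is the indicator function of a set $S_{ij}$, and these sets partition $S$. Put $S_{ij}=\emptyset$ for the discarded functions. The set $S_{ij}^{-1}\subseteq S$ meets each part other than $S_{ji}$ in $o(d)$ points. So $S_{ij}^{-1}\setminus S_{ji}$ is a union of left cosets of $H_i$ and has $o(d)$ elements. It is therefore empty, and (ii) follows. Delete the indices $i$ for which all $S_{ij}$ are empty.

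If only one index remained, then $H_1S=S$, so $H_1\subseteq\Gamma_0$. Then $d/|\Gamma_0|$ would be bounded. Hence $r\ge2$.
\end{proof}

\subsection{The split graph and a trace identity}
Let $\tX$ be the graph on $\Gamma\times\{1,\dots,r\}$ in which $(u,i)$ and $(v,j)$ are adjacent when $u^{-1}v\in S_{ij}$. We call $i$ the \emph{type} of $(u,i)$. Forgetting types maps the edges of $\tX$ bijectively onto those of $X$. Let $\tB$ be the adjacency matrix of $\tX$ divided by $k$.

The partition into types is equitable, and the quotient of $\tB$ is the symmetric matrix $M=(|S_{ij}|/k)$. So every eigenvalue of $M$ is an eigenvalue of $\tB$, and $\|M\|=\|\tB\|$. The entries of $M$ sum to $2$, and its nonzero entries are bounded away from zero. As $r\ge2$, there is a constant $\varepsilon>0$ such that every row sum is at most $2-\varepsilon$. Thus $\|\tB\|\le2-\varepsilon$.

Each set $uH_i\times\{i\}$ consists of twins of $\tX$. Contracting these sets gives a graph $\overline X$ of bounded degree.

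\begin{lemma}\label{trace}
For each fixed real polynomial $p$ with $p(0)=0$, we have $\tr p(B)=\tr p(\tB)+o(n/d)$.
\end{lemma}
\begin{proof}
Let $\Pi_i$ be the orthogonal projection onto the functions that are constant on left cosets of $H_i$. Put $\Pi=\operatorname{diag}(\Pi_1,\dots,\Pi_r)$ and $J=(I\ \cdots\ I)$. Then $B=J\tB J^t$ and $\tB=\Pi\tB\Pi$. Moreover $\Pi J^tJ\Pi=\Pi+\Delta$, where $\Delta$ has zero diagonal blocks and off-diagonal blocks $\Pi_i\Pi_j$. For $i\ne j$,
\[\|\Pi_i\Pi_j\|_F^2=\tr(\Pi_i\Pi_j)=\frac{n\,|H_i\cap H_j|}{|H_i|\,|H_j|}=o(n/d).\]
For $\ell\ge1$ we have $\tr B^\ell=\tr(\tB+\tB\Delta)^\ell$. Expand this power. Both $\tB$ and $\Delta$ have bounded operator norm, so each term that contains $\Delta$ has trace $O(\|\tB\|_F\|\Delta\|_F)$. This is $o(n/d)$, because $\|\tB\|_F^2=4n/d$.
\end{proof}

\begin{lemma}\label{limit}
Along a subsequence, the following hold.
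\begin{enumerate}
\item The components of $\overline X$, with their types, form a fixed finite list up to isomorphism, and each $|H_i|/k$ has a positive limit. In particular, the eigenvalues of $\tB$ converge.
\item The set $\Lambda$ of nonzero limits of these eigenvalues consists of algebraic integers in $(-2,2)$ and is closed under algebraic conjugation.
\item All but $o(n/d)$ of the nonzero eigenvalues of $B$ lie in $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
For even $\ell$, Lemma~\ref{trace} gives $\tr B^\ell\le(2-\varepsilon)^{\ell-2}\,4n/d+o(n/d)$. Since $\ell$ is arbitrary, only $o(n/d)$ eigenvalues of $B$ exceed $2-\varepsilon/2$.

The primitive $m$-th roots of unity become equidistributed on the circle as $m\to\infty$. So there is an $m_0\ge4$ such that, for all $m>m_0$, at least a fixed positive proportion of the conjugates of $2\cos(2\pi/m)$ exceed $2-\varepsilon/2$. Let $q$ be the monic polynomial whose roots are the distinct numbers $2\cos(2\pi j/m)$ with $m\le m_0$; note that $q(0)=0$. Conjugate eigenvalues of $B$ have equal multiplicities. Hence all but $o(n/d)$ eigenvalues of $B$ are roots of $q$. Lemma~\ref{trace}, applied to $q^2$, now gives
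\begin{equation}\label{small}
\|q(\tB)\|_F^2=o(n/d).
\end{equation}

Suppose that two vertices of $\tX$ are at distance $D=\deg q$. Replacing the inner vertices of a shortest path by twins, we find $\Omega(d^{D-1})$ paths of length $D$ between them. So the corresponding entry of $q(\tB)$ is $\Omega(1/d)$. Translating by $\Gamma$, and replacing one end by a twin, gives $\Omega(nd)$ such entries. This contradicts \eqref{small}. Therefore the components of $\overline X$ have bounded diameter, and hence bounded order.

We may now pass to a subsequence as in (i). The nonzero eigenvalues of $\tB$ are those of $\overline X$ when each edge between types $i$ and $j$ has weight $\sqrt{|H_i||H_j|}/k$. So they converge.

Each component of $\tX$ has $\asymp d$ vertices, and hence has $\asymp n/d$ translates. So each $\lambda\in\Lambda$ is the limit of $\asymp n/d$ eigenvalues of $\tB$, and \eqref{small} shows that $q(\lambda)=0$. Given a nonzero root $\lambda$ of $q$, apply Lemma~\ref{trace} to a polynomial that equals $1$ at $\lambda$ and vanishes at the other roots. We find that the multiplicity of $\lambda$ in $B$ is $\asymp n/d$ if $\lambda\in\Lambda$, and is $o(n/d)$ otherwise. This proves (ii) and (iii).
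\end{proof}

\subsection{The components of the split graph}
A connected graph whose nonzero eigenvalues all have the same modulus is complete bipartite. Indeed, its largest eigenvalue is simple and its trace is zero, so its adjacency matrix has rank $2$.

\begin{lemma}\label{components}
From some point of the sequence on, every component of $\tX$ is a copy of $K_{k,k}$.
\end{lemma}
\begin{proof}
Suppose first that $M$ is irreducible. By Lemma~\ref{limit}(i), the integers $|S_{ij}|/|H_j|$ are constant along the sequence. Since $|S_{ij}|=|S_{ji}|$ and $\sum|S_{ij}|=2k$, irreducibility shows that each $|H_i|/k$ is constant too. So the nonzero eigenvalues of $\tB$ are exactly the elements of $\Lambda$. It follows that the rational numbers $\tr M$ and $\tr M^2$ are integers. As $M$ is not diagonal, $\tr M$ is $0$ or $1$.

If $\tr M=0$, then each row sum is at most $1$, by symmetry. If $\tr M=1$, then the off-diagonal entries are at most $\frac12$ and sum to $1$. In this case $\tr M^2\le\frac32$, and so $\tr M^2\le1$. In both cases $\|\tB\|=\|M\|\le1$, and Kronecker's theorem gives $\Lambda\subseteq\{\pm1\}$. Thus each component of $\tX$ is some $K_{a,b}$ with $ab=k^2$. If $a\ne b$, then the degrees $a$ and $b$ belong to different types, so $a+b\le2k$. This is impossible, and hence $a=b=k$.

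Suppose now that $M$ is reducible, and consider the irreducible diagonal blocks of $\lim M$. The spectral radius of each block lies in $\Lambda$. Let $\rho$ be the largest of these, so that $\rho=\max_{\lambda\in\Lambda}|\lambda|$, and let $\rho'$ be the spectral radius of another block. Since the entries sum to $2$, we have $\rho+\rho'\le2$, with equality only if $r=2$.

Assume that $\rho'<1$. Write $\rho'=2\cos(\pi j/h)$ with $\gcd(j,h)=1$ and $0<j<h/2$; then $h>3$. Put $y=\sin(\pi/2h)$, so that $0<y<\frac12$ and $\rho'\ge2y$. The square of $\rho'$ is conjugate to $4\cos^2(\pi/h)$. As $\Lambda$ is closed under conjugation, $\rho\ge2\cos(\pi/h)=2-4y^2$. Then $\rho+\rho'\ge2+2y(1-2y)>2$, a contradiction.

Therefore $\rho=\rho'=1$, $r=2$, $M$ is diagonal, and $\Lambda\subseteq\{\pm1\}$. Each component of $\tX$ now has a single type $i$. Its nonzero eigenvalues in $\tB$ are fixed multiples of $|H_i|/k$ and tend to $\pm1$, so they have equal moduli. Hence the component is $K_{a_i,a_i}$, where $a_i=|S_{ii}|$ and $a_1+a_2=2k$.

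It remains to exclude $a_1\neq a_2$. Suppose that $a_1<k<a_2$ along a subsequence. Write $B=B_1+B_2$, where $B_i=A_{1_{S_{ii}}}/k$. Then $\|B_1\|<1$ and $\rank B_2=n/a_2<n/k$. So $B$ has at most $n/k$ eigenvalues of modulus at least $1$. But $\tr B^2=2n/k$, so by Lemma~\ref{limit}(iii) it has $(2+o(1))\,n/k$ eigenvalues equal to $\pm1$. This contradiction completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main2}}]
By Lemma~\ref{components}, $r=2$ and the components of $\tX$ are copies of $K_{k,k}$. Since $X$ has no loops or multiple edges, each component maps injectively into $X$. So the edges of $X$ are partitioned into copies of $K_{k,k}$. Call the two parts of each copy its \emph{sides}.

Each side in $\tX$ is a union of boundedly many sets $uH_i\times\{i\}$. By Lemma~\ref{decomp}(i), the images in $X$ of two different sides share $o(d)$ vertices. Each vertex of $X$ lies in two sides, and its neighbourhood is the disjoint union of the two opposite sides. Hence, from some point on, the neighbourhood of a vertex determines the two sides containing it. So every side is a union of classes of twins, and the partition descends to $G$. This contradicts the choice of $G$.
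\end{proof}

\section{Normal Cayley graphs}
We prove Theorem~\ref{main3} by treating large and bounded valencies separately.

\begin{lemma}\label{large}
Let $(\Gamma,S)$ be a reduced periodic normal pair with $d>\max\{d_0,8\}$. Then $S$ is of coset type.
\end{lemma}
\begin{proof}
By Theorem~\ref{main2}, the edges are partitioned into copies of $K_{k,k}$, where $k\ge5$. Each vertex lies in two sides. Two different sides share at most one vertex, since two shared vertices would be twins. So the vertices may be viewed as the edges of a simple graph on the set of sides.

Two vertices in a common side have at least $5$ common neighbours, while any other two have at most $4$. Four or more pairwise incident edges of a simple graph form a star. Therefore the sides are exactly the $k$-sets in which any two vertices have at least $5$ common neighbours. The side opposite a given side is its set of common neighbours. It follows that every automorphism permutes the sides and preserves opposition. This applies to left translations and to conjugations.

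Let $D_1$ and $D_2$ be the sides containing $1$, and let $S_1$ and $S_2$ be the opposite sides. Then $D_1\cap D_2=\{1\}$, and $S$ is the disjoint union of $S_1$ and $S_2$. The elements that normalize $D_1$ form a subgroup $\Gamma^+$ of index at most $2$, and they also normalize $D_2$, $S_1$ and $S_2$. Let $H_i=\{g:gD_i=D_i\}$, a subgroup contained in $D_i$.

For $g\in D_1$, the side $g^{-1}D_1$ is $D_1$ or $D_2$. So $D_1$ is the union of at most two cosets of $H_1$. Thus $|H_1\cap\Gamma^+|\ge k/4>1$, and we may choose $h\neq1$ in this intersection. Then $D_1h=hD_1=D_1$. If $g^{-1}D_1=D_2$ for some $g$, then $D_2h=D_2$, so $h\in D_1\cap D_2$, which is false. Hence $D_1=H_1$, and similarly $D_2=H_2$.

Every side is now a left coset of $H_1$ or $H_2$. Since $H_1$ fixes $D_1$, we have $H_1S_1=S_1$. Thus $S_1h=hS_1=S_1$, and so $S_1$ is a left coset of $H_1$, because $h\notin H_2$. For $s\in S_1$ we get $H_1s=S_1=sH_1$, that is, $s\in\Gamma^+$. Similarly $S_2\subseteq\Gamma^+$. As $S$ generates $\Gamma$, we have $\Gamma^+=\Gamma$. So $S_1$ and $S_2$ are normal cosets of size $k$.
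\end{proof}

\begin{lemma}\label{bounded}
Fix $d$. If $(\Gamma,S)$ is a periodic normal pair with $|S|=d$ and $|\Gamma|$ is sufficiently large, then $S$ is of coset type.
\end{lemma}
\begin{proof}
The kernel of the conjugation action on $S$ is the centre of $\Gamma$, so the centre has index at most $d!$. By Schur's theorem~\cite[10.1.4]{robinson}, the order of the commutator subgroup is bounded in terms of $d$. Hence $|\wG|\to\infty$ as $|\Gamma|\to\infty$.

Let $\Phi$ be the root system of Lemma~\ref{root}, and let $Y\le\wG$ be the stabilizer of the component containing $v_\one$. There are at most $d$ components, so $m=|Y|\ge|\wG|/d$. The vectors $v_\chi$ with $\chi\in Y$ are distinct roots of this component, which has rank at most $d$. For large $m$, the component must therefore be of dihedral type, and it spans a plane. The abelian group $Y$ acts faithfully on this plane, so for $m>4$ it acts as a cyclic group of rotations.

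Let $\lambda\in Y$ act as a rotation through $2\pi/m$. Then $v_{\lambda^2}-2\cos(2\pi/m)v_\lambda+v_\one=0$. So $\lambda$ takes only the values $\zeta^{\pm1}$ on $S$, where $\zeta=e^{2\pi i/m}$. Put $T=\{s\in S:\lambda(s)=\zeta\}$. This set is invariant under conjugation, and $S$ is the disjoint union of $T$ and $T^{-1}$.

Let $\chi$ be an irreducible character and put $z=\omega_\chi(T)/k$. The characters $\chi$ and $\chi\lambda$ give the eigenvalues $z+\overline z$ and $\zeta z+\overline{\zeta z}$ of $B$. Hence $(\zeta^2-1)z$ is an algebraic integer. Put $\beta=|\zeta^2-1|^2$. Then $\beta|z|^2$ and $\beta(1-|z|^2)$ are algebraic integers, and so is their product $\gamma$.

For each automorphism $\sigma$ of a cyclotomic field containing $z$ and $\zeta$, we have $|\sigma(z)|\le1$. Therefore $0\le\sigma(\gamma)\le\sigma(\beta)^2/4$. Let $m'\ge m/2$ be the order of $\zeta^2$. The norm of $1-\zeta^2$ from $\Ql(\zeta^2)$ divides $m'$. So the geometric mean of the numbers $\sigma(\beta)$ is at most $(m')^{2/\varphi(m')}$, where $\varphi$ is Euler's function. This is less than $2$ for large $m$. Then $\gamma$ has norm less than $1$, and so $\gamma=0$. Thus $|z|\in\{0,1\}$ for every $\chi$. By Lemma~\ref{coset}, $T$ is a normal coset, and so is $T^{-1}$.
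\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main3}}]
By Lemmas~\ref{large} and~\ref{bounded}, there are only finitely many inequivalent reduced periodic normal pairs that are not of coset type. Let $\mathcal E$ be a set of representatives. If the reduction of a pair is of coset type, then so is the pair itself, by taking preimages. The theorem now follows from Lemmas~\ref{criterion} and~\ref{half}.
\end{proof}

\section{Concluding remarks}\label{remarks}
Theorem~\ref{main3} does not extend to all Cayley graphs. For $k\ge2$ and $r\ge3$, the wrapped butterfly graph has vertex set $\Zl_r\times\Zl_k^r$, and $(i,x_1,\dots,x_r)$ is joined to $(i+1,x_2,\dots,x_r,y)$ for each $y$. It is a twin-free Cayley graph of $\Zl_k\wr\Zl_r$ of valency $2k$, and its spectrum is known~\cite{gln}. Choose an orthonormal basis of $\Rl^k$ that contains a constant vector. In the resulting product basis, $B$ is the sum of a partial permutation matrix and its transpose, so the graph is periodic. Here $B$ has the eigenvalue $2\cos(2\pi/r)$, which is irrational for $r\ge7$. By contrast, for a reduced pair of coset type, either the graph is a cycle or all eigenvalues of $B$ are integers.

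Theorem~\ref{main2} also depends on symmetry. Take two orthogonal Latin squares of order $q$, where $4\mid q$. They define a net with $q^2$ points and $4q$ lines. In its incidence graph, replace every line by $q/4$ twins. The result is $q$-regular with eigenvalues $\pm q$, $\pm q/2$ and $0$, so it is periodic. It is not a proper blow-up, since points have no twins, and it contains no $K_{q/2,q/2}$, since two points have at most $q/4$ common neighbours. Thus a list of all periodic regular graphs would have to account for all such pairs of Latin squares.

It remains open whether $\mathcal E$ has a non-abelian member, and which vertex-transitive unions of copies of $K_{k,k}$ are periodic.

\end{document}
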